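\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\add}{add}
\def\m{\mathfrak m}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\SS{{\mathcal S}}
\def\T{{\mathcal T}}
\def\X{{\mathcal X}}
\def\sG{\underline{\mathcal G}}
\def\Db{{\mathfrak D}^{\mathrm b}}
\def\Dsg{{\mathfrak D}^{\mathrm{sg}}}
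\def\xx{\boldsymbol{x}}
\def\LL{\ell\ell}

\begin{document}

\title{On the dimension of the category of totally reflexive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stable category of totally reflexive modules over a non-Gorenstein local ring is zero or has infinite Rouquier dimension, provided that the ring has a linear reduction with radical cube zero or that its totally reflexive modules have finite complete intersection dimension. When the radical cube is zero, we also describe all totally reflexive modules in terms of the simple objects of a length category.
\end{abstract}
\maketitle

\section{Introduction}

Rings in this note are commutative noetherian, modules are finitely generated, and $(R,\m,k)$ denotes a local ring.

Totally reflexive modules, that is, modules of G-dimension zero, form a Frobenius category $\G(R)$ whose projective objects are the free modules. Its stable category $\sG(R)$ is therefore triangulated. When $R$ is Gorenstein, this is the stable category of maximal Cohen-Macaulay modules. When $R$ is not Gorenstein, it is often zero, and then $R$ is called G-regular \cite{Takahashi2}. Takahashi \cite{Takahashi} conjectured that in the remaining case it is always large, and confirmed this for henselian rings with a nonfree cyclic totally reflexive module. Christensen, Piepmeyer, Striuli and Takahashi settled the conjecture.

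\begin{thm}\cite{CPST}\label{cpst}
If $R$ is neither Gorenstein nor G-regular, then the indecomposable totally reflexive $R$-modules fall into infinitely many isomorphism classes.
\end{thm}

Over rings with exact zerodivisors, infinite families of such modules were later constructed in \cite{CJRSW} and \cite{CGT}.

Counting indecomposable modules, however, does not tell the non-Gorenstein case from the Gorenstein one, since most Gorenstein rings have infinitely many too. A finer invariant is the dimension of a triangulated category in the sense of Rouquier \cite{Rouquier}. It is the number of mapping cones needed to build every object from a single one, with shifts, direct sums and direct summands allowed at no cost. Over an artinian Gorenstein ring every module is built from $k$ along its $\m$-adic filtration, so $\dim\sG(R)$ is finite however many indecomposable modules there are. We expect the opposite for non-Gorenstein rings.

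\begin{conj}\label{conj}
If $R$ is neither Gorenstein nor G-regular, then $\dim\sG(R)=\infty$.
\end{conj}

A category with finitely many indecomposable objects has dimension zero, so this would strengthen Theorem \ref{cpst}. The closest earlier results known to us are those of Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{OS}, on thick subcategories of the bounded derived category that contain the perfect complexes, and of Dao and Takahashi \cite[Corollary 7.4]{DT}, on thick subcategories of the singularity category of a hypersurface. The former does not apply here, because the perfect complexes become zero in $\sG(R)$.

We do not prove Conjecture \ref{conj} in general. Our main result establishes it for two classes of rings which supply the standard examples of totally reflexive modules.

\begin{thm}\label{main}
Let $R$ be neither Gorenstein nor G-regular. Assume one of the following.
\begin{enumerate}
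\item[{\rm (1)}]
Every totally reflexive $R$-module has finite complete intersection dimension.
\item[{\rm (2)}]
There is an $R$-regular sequence $\xx$, possibly empty, which is part of a minimal generating set of $\m$ and satisfies $\m^3\subseteq(\xx)$.
\end{enumerate}
Then $\dim\sG(R)=\infty$.
\end{thm}

For instance, (1) holds for the quotient of any G-regular ring by a regular sequence, and (2) holds for any ring with $\m^3=0$.

The first case rests on a condition that a strong generator must satisfy over an arbitrary local ring (Proposition \ref{faithful}). The second rests on a description of the totally reflexive modules. Suppose that $\m^3=0$, and put $V=\m/\m^2$ and $r=\dim_k\m^2$. A {\it Kronecker module} $A$ is a pair of finite dimensional vector spaces $A_0,A_1$ with a linear map $V\otimes_kA_0\to A_1$. Call $A$ {\it semistable} if $\dim A_1=r\dim A_0$, and $\dim B_1\ge r\dim B_0$ for every subobject $B$. The semistable Kronecker modules form an abelian length category $\SS$. An $R$-module $M$ with $\m^2M=0$ gives a Kronecker module $\gr M=(M/\m M,\m M)$.

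\begin{thm}\label{structure}
Let $R$ be neither Gorenstein nor G-regular, and let $\m^3=0$. Then $\gr$ induces a bijection between the isomorphism classes of totally reflexive modules without free summands and those of objects of a full subcategory $\A$ of $\SS$ closed under subobjects, quotients and extensions. Each simple object of $\A$ has uniserial iterated self-extensions of every length.
\end{thm}

Thus a module killed by $\m^2$ is totally reflexive exactly when it is semistable and each of its composition factors in $\SS$ comes from a totally reflexive module. The numerical constraints that we start from are due to Yoshino \cite{Yoshino} and to Christensen and Veliche \cite{CV}. Kronecker modules are also used in the study of such rings by Ringel and Zhang \cite{RZ}.

Section 2 contains the proofs of Theorems \ref{main} and \ref{structure}. Section 3 gives applications, and shows that Conjecture \ref{conj} holds for every ring if only finitely many shifts of the generator are allowed.

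\section{Proofs of the theorems}

We write $\nu(M)$ for the minimal number of generators of a module $M$, and $(-)^\ast$ for $\Hom_R(-,R)$. Let us first fix the terminology.

\begin{defn}
(1) A complex $T$ of free modules of finite rank is {\it totally acyclic} if $T$ and $T^\ast$ are exact, and {\it minimal} if its differentials have entries in $\m$. A module is {\it totally reflexive} if it is the cokernel of a differential of a totally acyclic complex. This complex can be chosen minimal if and only if the module has no nonzero free summand.

(2) Let $\X$ be a class of objects of a triangulated category $\T$. Let $\langle\X\rangle_1$ be the closure of $\X$ under shifts, finite direct sums and direct summands. For $n>1$, let $\langle\X\rangle_n$ consist of the direct summands of objects $Y$ that fit into an exact triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in\langle\X\rangle_{n-1}$ and $Y''\in\langle\X\rangle_1$. The {\it dimension} $\dim\T$ is the infimum of the integers $n\ge0$ such that $\T=\langle X\rangle_{n+1}$ for some object $X$.
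\end{defn}

We denote by $\Db(R)$ the bounded derived category of $R$-modules, and by $\Dsg(R)$ its quotient by the perfect complexes. The natural triangle functor $\sG(R)\to\Dsg(R)$ is fully faithful; see \cite{BJO}.

Put $E=\Ext_R^{\bullet}(k,k)$. For $Y\in\Db(R)$, composition makes $\Ext_R^\bullet(Y,k)$ a graded left $E$-module. Let $J(Y)$ be the span of the homogeneous elements of $E$ that annihilate $\Ext_R^i(Y,k)$ for all $i\gg0$. It is a two-sided ideal of $E$.

\begin{lem}\label{ann}
If $Y\in\langle X\rangle_n$ in $\Dsg(R)$, then $J(X)^n\subseteq J(Y)$.
\end{lem}

\begin{proof}
A morphism with perfect cone induces isomorphisms on $\Ext_R^{i}(-,k)$ for $i\gg0$. So $J(Y)$ depends only on the isomorphism class of $Y$ in $\Dsg(R)$. Clearly $J(Y[1])=J(Y)$ and $J(Y\oplus Y')=J(Y)\cap J(Y')$. An exact triangle $Y'\to Y\to Y''\to Y'[1]$ in $\Db(R)$ gives an exact sequence of $E$-modules
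$$
\Ext_R^\bullet(Y'',k)\to\Ext_R^\bullet(Y,k)\to\Ext_R^\bullet(Y',k),
$$
whence $J(Y'')J(Y')\subseteq J(Y)$. Every exact triangle in $\Dsg(R)$ is isomorphic to the image of one in $\Db(R)$, so induction on $n$ finishes the proof.
\end{proof}

\begin{prop}\label{faithful}
Let $\T$ be a nonzero full triangulated subcategory of $\Dsg(R)$. If $\T=\langle X\rangle_n$, then $J(X)^n=0$.
\end{prop}

\begin{proof}
Let $P$ and $F$ be minimal free resolutions of $X$ and $k$. Let $u$ be a nonzero element of $E^d$, and let $K$ be the subcomplex $F_{\le d}$, with augmentation $\varepsilon:K\to k$. The complex $P\otimes_RK$ is an iterated cone of direct sums of shifts of $X$, so it lies in $\langle X\rangle_n$. By Lemma \ref{ann}, it suffices to show that $u\notin J(P\otimes_RK)$.

As $X$ is not perfect, $P_i\ne0$ for infinitely many $i$. Fix such an $i$ and a surjection $P_i\to R$. It induces a surjective chain map
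$$
\rho:P_{\le i}\otimes_RK\to K[i].
$$
Since $P\otimes_RK$ is minimal, every linear map from its degree $i$ component to $k$ is a cocycle. Hence $\varepsilon[i]\rho$ extends to a chain map $\varphi:P\otimes_RK\to k[i]$. The restriction of $u\varphi$ to $P_{\le i}\otimes_RK$ is $(u\varepsilon)[i]\rho$.

Now $\varepsilon$ induces an isomorphism $E^d\to\Ext_R^d(K,k)=\Hom_R(F_d,k)$, so $u\varepsilon\ne0$. Moreover $\rho$ is a surjection of minimal free complexes, so it induces an injection on $\Ext_R^\bullet(-,k)$. Therefore $u\varphi\ne0$. Thus $u$ fails to annihilate $\Ext_R^i(P\otimes_RK,k)$ for infinitely many $i$.
\end{proof}

Recall from \cite{AGP} that a module $X$ has {\it finite complete intersection dimension} if there are a flat local homomorphism $R\to R'$ and a presentation $R'=Q/(f_1,\dots,f_c)$, with $Q$ local and $f_1,\dots,f_c$ a regular sequence, such that $X\otimes_RR'$ has finite projective dimension over $Q$.

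\begin{prop}\label{ci}
Let $X$ be a module of finite complete intersection dimension. If $J(X)$ is nilpotent, then $R$ is a complete intersection.
\end{prop}

\begin{proof}
Take $R'$ and $Q$ as above, and put $X'=X\otimes_RR'$ and $k'=R'/\m R'$. By flatness,
$$
\Ext_{R'}^\bullet(X',k')\cong\Ext_R^\bullet(X,k)\otimes_kk'.
$$
By Gulliksen's theorem \cite{Gulliksen}, \cite[Section 9.1]{Avramov}, this is a finitely generated graded module over the ring $R'[\chi_1,\dots,\chi_c]$ of cohomology operators. In particular the Betti numbers of $X$ grow at most polynomially. We may choose homogeneous generators of the form $v_1\otimes1,\dots,v_s\otimes1$.

The operators act by composition with elements of $\Ext^2_{R'}(X',X')$, so they commute with the action of $E$. Hence an element of $E$ that kills $v_1,\dots,v_s$ kills all of $\Ext_R^\bullet(X,k)$. It follows that
$$
\dim_k(E/J(X))^d\le\sum_{l=1}^s\dim_k\Ext_R^{d+|v_l|}(X,k),
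$$
and so $E/J(X)$ has at most polynomial growth.

The algebra $E$ is the enveloping algebra of the homotopy Lie algebra $\pi^\bullet$ of $R$, and has a Poincar\'e--Birkhoff--Witt basis \cite[Theorem 10.2.1]{Avramov}. Therefore it contains the enveloping algebra $U$ of the ordinary Lie algebra $\bigoplus_i\pi^{2i}$. The ring $U$ is a domain and $J(X)$ is nilpotent, so $U$ embeds in $E/J(X)$.

Suppose that $R$ is not a complete intersection. Then $\pi^i\ne0$ for all $i\ge1$ by Halperin's theorem \cite{Halperin}. So $\dim_kU^{2j}$ is at least the number of partitions of $j$, which is not bounded by any polynomial in $j$. This is a contradiction.
\end{proof}

From here to the end of the proof of Proposition \ref{loewy}, we assume that $\m^3=0$ and that $R$ is neither Gorenstein nor G-regular. Unadorned tensor products and dimensions are over $k$.

Let $C$ be a sequence of free modules $C_i$ $(i\in\mathbb Z)$ and maps $d_i:C_i\to C_{i-1}$ with entries in $\m$. Put $W_i=C_i/\m C_i$. The map $d_i$ induces linear maps
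$$
\lambda_i:W_i\to V\otimes W_{i-1},\qquad\mu_i:V\otimes W_i\to\m^2\otimes W_{i-1},
$$
which depend only on its entries modulo $\m^2$. The sequence $C$ is a complex if and only if $\mu_i\lambda_{i+1}=0$ for all $i$. We call $C$ {\it good} if it is a complex, all $C_i$ have the same rank, all $\lambda_i$ are injective, and all $\mu_i$ are surjective.

The next lemma is essentially contained in \cite{Yoshino} and \cite{CV}. We include the short proof.

\begin{lem}\label{num}
\begin{enumerate}
\item[{\rm (1)}]
One has $r\ge2$ and $\dim V=r+1$. Every minimal totally acyclic complex is good.
\item[{\rm (2)}]
If $C$ is good, then $\Img\lambda_{i+1}=\Ker\mu_i$ for all $i$, and $C$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $T$ be a nonzero minimal totally acyclic complex; one exists since $R$ is not G-regular. Let $\beta_i$ be the rank of $T_i$, and put $e=\dim V$ and $M_i=\Img d_i$. Then $\m^2M_i=0$. As $R$ is not Gorenstein, $k$ is not totally reflexive, so it is not a summand of $M_i$. Hence $\soc M_i=\m M_i$. Since $\soc T_i\subseteq\Ker d_i=M_{i+1}\subseteq\m T_i$, we get
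$$
\soc T_i=\m M_{i+1}\subseteq\m^2T_i\subseteq\soc T_i.
$$
Thus $\soc R=\m^2$, which gives $r\ge2$, and $d_{i+1}(\m T_{i+1})=\m^2T_i$, which says that $\mu_{i+1}$ is surjective. If $x\in T_i$ and $d_i(x)\in\m^2T_{i-1}=d_i(\m T_i)$, then $x\in\m T_i+\Ker d_i=\m T_i$. So $\lambda_i$ is injective.

The module $M_i$ has length $\beta_i+r\beta_{i-1}$. Counting lengths in $0\to M_{i+1}\to T_i\to M_i\to0$, and doing the same for $T^\ast$, we obtain
$$
e\beta_i=\beta_{i+1}+r\beta_{i-1},\qquad e\beta_i=\beta_{i-1}+r\beta_{i+1}.
$$
As $r\ge2$, it follows that $\beta_{i+1}=\beta_{i-1}$ and $e\beta_i=(r+1)\beta_{i+1}$ for all $i$. Hence $e=r+1$, and $\beta_i$ is constant.

(2) The complex $0\to W_{i+1}\to V\otimes W_i\to\m^2\otimes W_{i-1}\to0$ is exact at both ends, and its Euler characteristic is zero by (1). So it is exact. The direct sum of these complexes is the associated graded complex of $C$ for the $\m$-adic filtration. Hence $C$ is exact.
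\end{proof}

Let $\K$ be the category of Kronecker modules. It is hereditary, and
\begin{align*}
&\dim\Hom_\K(A,B)-\dim\Ext_\K^1(A,B)\\
&\qquad=\dim A_0\dim B_0+\dim A_1\dim B_1-(r+1)\dim A_0\dim B_1.
\end{align*}
The subcategory $\SS$ is closed under kernels, cokernels and extensions in $\K$; see \cite{King}. Every $A\in\SS$ is generated by $A_0$. The functor $A\mapsto A_0$ is exact on $\SS$ and vanishes only on the zero object. So it detects exactness, and the length of $A$ in $\SS$ is at most $\dim A_0$.

\begin{lem}\label{gr}
On modules killed by $\m^2$, the functor $\gr$ is full and reflects isomorphisms. Every Kronecker module $A$ generated by $A_0$ is isomorphic to $\gr M$ for such a module $M$.
\end{lem}

\begin{proof}
The modules killed by $\m^2$ are those of the form $F/L$ with $F$ free and $\m^2F\subseteq L\subseteq\m F$. Put $W=F/\m F$ and $U=L/\m^2F\subseteq V\otimes W$. Then $\gr(F/L)=(W,(V\otimes W)/U)$, and every subspace $U$ occurs. A morphism $\gr(F/L)\to\gr(F'/L')$ is a linear map $W\to W'$ carrying $U$ into $U'$, and any lift $F\to F'$ of it carries $L$ into $L'$. Finally, $f$ is bijective whenever $\gr f$ is.
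\end{proof}

Let $T$ be a minimal totally acyclic complex. By Lemma \ref{num}, the module $\Cok d_{i+1}$ is killed by $\m^2$, and
$$
\gr(\Cok d_{i+1})=\bigl(W_i,\,(V\otimes W_i)/\Img\lambda_{i+1}\bigr).
$$
For a subspace $N$ of $W_i$, we put $N^+=\lambda_{i+1}^{-1}(V\otimes N)\subseteq W_{i+1}$. The subobject generated by $N$ has dimension $(r+1)\dim N-\dim N^+$ in degree one.

\begin{lem}\label{plus}
One has $\dim N^+\le\dim N$. If equality holds, then $\dim N^{++}=\dim N^+$. In particular, $\gr(\Cok d_{i+1})$ belongs to $\SS$.
\end{lem}

\begin{proof}
Let $b_0,b_1,b_2,\dots$ be the dimensions of $N,N^+,N^{++},\dots$. The map $\mu_{i+1}$ sends $V\otimes N^+$ into $\m^2\otimes N$, and its kernel on $V\otimes N^+$ is $\lambda_{i+2}(N^{++})$. Hence $b_2\ge(r+1)b_1-rb_0$. The same argument applies at each step, so
$$
b_{j+2}-b_{j+1}\ge r(b_{j+1}-b_j)\qquad(j\ge0).
$$
The $b_j$ are bounded by the common rank of the $T_i$, which forces $b_1\le b_0$. Likewise $b_2\le b_1$. If $b_1=b_0$, the displayed inequality also gives $b_2\ge b_1$.
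\end{proof}

Let $\G_0$ be the category of totally reflexive modules without nonzero free summands, or equivalently, of those killed by $\m^2$. Let $\A\subseteq\SS$ be the essential image of $\G_0$ under $\gr$.

\begin{proof}[Proof of Theorem \ref{structure}]
The bijection follows from Lemmas \ref{gr} and \ref{plus}.

{\it Subobjects and quotients.}
Let $M=\Cok d_1$, where $T$ is a minimal totally acyclic complex whose terms have rank $\beta$. Let $A$ be a subobject of $\gr M$ in $\SS$, and put $N_0=A_0$ and $b=\dim N_0$. As $A$ is generated by $N_0$ and $\dim A_1=rb$, we have $\dim N_0^+=b$. By Lemma \ref{plus}, the subspaces $N_i=N_{i-1}^+$ $(i\ge1)$ all have dimension $b$.

Next consider $T^\ast$, whose maps $W_{i-1}^\vee\to V\otimes W_i^\vee$ on the dual spaces are the transposes of the $\lambda_i$. Since $\lambda_1(N_1)\subseteq V\otimes N_0$, we have $N_0^\perp\subseteq(N_1^\perp)^+$. Both $N_0^\perp$ and $N_1^\perp$ have dimension $\beta-b$. So Lemma \ref{plus}, applied to $T^\ast$, shows that $N_0^\perp=(N_1^\perp)^+$ and that iterating the operation $(-)^+$ produces subspaces of $W_{-1}^\vee,W_{-2}^\vee,\dots$ of dimension $\beta-b$. Taking their annihilators, we obtain subspaces $N_i\subseteq W_i$ of dimension $b$ such that
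$$
\lambda_i(N_i)\subseteq V\otimes N_{i-1}\qquad\text{for all }i\in\mathbb Z.
$$
Lemma \ref{plus} gives $N_i=N_{i-1}^+$ and $N_{i-1}^\perp=(N_i^\perp)^+$ for all $i$.

In bases adapted to the $N_i$, each $d_i$ is block upper triangular modulo $\m^2$. Replace the lower left blocks by zero. This changes neither the $\lambda_i$ nor the $\mu_i$, so the result $T'$ is a good complex with good dual. It sits in a degreewise split exact sequence
$$
0\to C\to T'\to C''\to0,\qquad C_i/\m C_i=N_i.
$$
The maps $\lambda_i$ of $C$ are injective. The kernel of $\mu_i$ on $V\otimes N_i$ is $\lambda_{i+1}(N_{i+1})$, which has dimension $b$, so the image has dimension $rb$. Hence $C$ is good. In the same way, the subcomplex $(C'')^\ast$ of $(T')^\ast$ is good.

By Lemma \ref{num}(2) and the long exact homology sequences, $C$ and $C''$ are minimal totally acyclic complexes. The cokernels of their first differentials are sent by $\gr$ to $A$ and $(\gr M)/A$. So both of these objects lie in $\A$.

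{\it Extensions.}
Let $0\to\gr L\to B\to\gr M\to0$ be exact in $\K$, with $L,M\in\G_0$. Then $B\in\SS$. By Lemma \ref{gr} we may assume that $B=\gr Y$ and that the first map is $\gr f$ for some $f:L\to Y$. As $\gr f$ is injective, $f$ is injective and $f(L)\cap\m Y=f(\m L)$. Hence $\gr(\Cok f)\cong\gr M$, and $\Cok f\cong M$. Since $\G(R)$ is closed under extensions, $Y$ belongs to $\G_0$.

{\it Uniserial objects.}
Let $S$ be a simple object of $\A$; it is also simple in $\SS$. With $s=\dim S_0$, the Euler form gives
$$
\dim\Ext_\K^1(S,S)=\dim\Hom_\K(S,S)+(r-1)s^2>0.
$$
Suppose that $B\in\A$ is uniserial of length $j\ge1$, with all factors $S$. Since $\K$ is hereditary, the epimorphism $B\to S$ induces a surjection $\Ext_\K^1(S,B)\to\Ext_\K^1(S,S)$. So there is an extension $0\to B\to B'\to S\to0$ such that $B'/\rad B$ is a nonsplit self-extension of $S$; here radicals are taken in $\SS$. As $\rad B\subseteq\rad B'$, it follows that $\rad B'=B$. Thus $B'\in\A$ is uniserial of length $j+1$.
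\end{proof}

Every object of $\sG(R)$ is isomorphic to a module in $\G_0$. Let $L,M\in\G_0$. Any map from $L$ to a free module $F$ has image in $\m F$. So a map $L\to M$ that factors through $F$ has image in $\m M$, and is annihilated by $\gr$. Therefore $\gr$ induces an additive functor
$$
\Phi:\sG(R)\to\SS.
$$
We write $\LL(A)$ for the Loewy length of an object $A$ of $\SS$. For any local ring $R$, let $\G^{\le b}(R)$ denote the class of totally reflexive modules $M$ with $\nu(M)\le b$.

\begin{prop}\label{loewy}
The functor $\Phi$ is homological. If $Y\in\langle\G^{\le b}(R)\rangle_n$, then $\LL(\Phi Y)\le nb$.
\end{prop}

\begin{proof}
Up to isomorphism, an exact triangle $L\to M\to N\to L[1]$ with $L,M,N\in\G_0$ arises from an exact sequence
$$
0\to L\to M\oplus F\to N\oplus F'\to0
$$
with $F$ and $F'$ free. The component $M\to F'$ has image in $\m F'$. Hence an element of $M/\m M$ that vanishes in $N/\m N$ vanishes in $(N\oplus F')\otimes_Rk$, and so comes from $L/\m L$. Thus $L/\m L\to M/\m M\to N/\m N$ is exact, and so is $\Phi L\to\Phi M\to\Phi N$.

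In particular $\LL(\Phi M)\le\LL(\Phi L)+\LL(\Phi N)$. Let $X\in\G^{\le b}(R)$. By Lemma \ref{num}(1), each shift $X[i]$ is isomorphic to a module in $\G_0$ with at most $b$ generators, so $\Phi(X[i])$ has length at most $b$. The Loewy length of a direct sum is the maximum of those of its summands, so induction on $n$ gives the bound.
\end{proof}

We now return to rings of arbitrary dimension. In case (2) of Theorem \ref{main}, even infinitely many generators do not suffice if their size is bounded.

\begin{prop}\label{bounded}
Let $R$ be neither Gorenstein nor G-regular, and assume condition {\rm(2)} of Theorem \ref{main}. Then $\sG(R)\ne\langle\G^{\le b}(R)\rangle_n$ for all $b,n\ge1$.
\end{prop}

\begin{proof}
Let $t$ be the length of $\xx$, and put $\overline R=R/(\xx)$. Since $\overline R$ has finite projective dimension over $R$, the functor $M\mapsto\overline M=M\otimes_R\overline R$ is exact on $\G(R)$ and preserves minimal totally acyclic complexes. So it induces a triangle functor $\sG(R)\to\sG(\overline R)$, and $\overline R$ is neither Gorenstein nor G-regular. We use $\Phi$ and $\G_0$ for the ring $\overline R$. If the proposition fails for $b$ and $n$, then Proposition \ref{loewy} gives
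$$
\LL(\Phi\overline M)\le nb\qquad\text{for all }M\in\G(R).
$$

By Theorem \ref{structure}, there is $Y\in\G_0$ with $\LL(\gr Y)>nb$. Choose $Z\in\G_0$ whose $(t+1)$st minimal syzygy over $\overline R$ is $Y$. The G-dimension of $Z$ over $R$ is $t$ by \cite[(2.2.8)]{Christensen}, so the minimal syzygy $\Omega_R^tZ$ is totally reflexive. Hence so is $M=\Omega_R^{t+1}Z$. Moreover $\overline M$ is the minimal syzygy of $\overline{\Omega_R^tZ}$ over $\overline R$, so it lies in $\G_0$.

Let $F$ and $G$ be minimal free resolutions of $Z$ over $R$ and $\overline R$, respectively. Factoring out a nonzerodivisor that is not in the square of the maximal ideal is a large homomorphism \cite{Levin}; that is, it induces surjections on $\Tor(-,k)$ for all modules over the quotient. Applying this $t$ times, we see that $\Tor^R(Z,k)\to\Tor^{\overline R}(Z,k)$ is surjective. By Nakayama's lemma, the comparison map $F\otimes_R\overline R\to G$ is surjective. It induces a surjection $\overline M\to Y$, and thus an epimorphism $\gr\overline M\to\gr Y$ in $\SS$. Therefore $\LL(\Phi\overline M)>nb$, a contradiction.
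\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\sG(R)=\langle X\rangle_n$ for a totally reflexive module $X$. In case (1), the ideal $J(X)$ is nilpotent by Proposition \ref{faithful}. So $R$ is a complete intersection by Proposition \ref{ci}, although it is not Gorenstein. In case (2), we contradict Proposition \ref{bounded} with $b=\nu(X)$.
\end{proof}

\section{Applications}

We begin with the examples that come from embedded deformations.

\begin{cor}
Let $Q$ be a G-regular non-Gorenstein local ring, and let $R$ be the quotient of $Q$ by a regular sequence. Then $\sG(R)$ is zero or has infinite dimension. The latter occurs if $R=Q/(xy)$ for nonzerodivisors $x,y$ in the maximal ideal of $Q$.
\end{cor}

\begin{proof}
The ring $R$ is not Gorenstein. A totally reflexive $R$-module has finite G-dimension over $Q$ by \cite[(2.2.8)]{Christensen}. As $Q$ is G-regular, it has finite projective dimension over $Q$. So Theorem \ref{main}(1) applies. If $R=Q/(xy)$, then multiplication by $x$ and $y$ alternately gives a nonzero minimal totally acyclic complex.
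\end{proof}

The argument for case (1) is not restricted to the whole category $\sG(R)$.

\begin{cor}
Let $X$ be an $R$-module of finite complete intersection dimension and infinite projective dimension. If the thick subcategory $\T$ of $\Dsg(R)$ generated by $X$ has finite dimension, then $R$ is a complete intersection.
\end{cor}

\begin{proof}
Let $\T=\langle X'\rangle_m$. Since $X'\in\langle X\rangle_l$ for some $l$, we have $\T=\langle X\rangle_{lm}$. Now apply Propositions \ref{faithful} and \ref{ci}.
\end{proof}

When $\m^3=0$ and the residue field is large, generation fails even if the number of cones is unbounded.

\begin{cor}
Let $R$ be neither Gorenstein nor G-regular. Assume that $\m^3=0$ and that $k$ is uncountable. Then the category $\A$ has uncountably many nonisomorphic simple objects, and no countable set of objects generates $\sG(R)$ as a thick subcategory.
\end{cor}

\begin{proof}
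Since $\Phi$ is homological, only countably many simple objects occur as composition factors of $\Phi Y$ when $Y$ ranges over a countably generated thick subcategory. So it suffices to prove the first assertion.

Let $S=\gr(\Cok d_1)$ be simple, where $T$ is a minimal totally acyclic complex whose terms have rank $\beta$. As $(r+1)\beta^2>2\beta^2$, there is a linear map $\delta:W_1\to V\otimes W_0$ that is not of the form $(1\otimes g)\lambda_1-\lambda_1h$ with $g\in\Hom_k(W_0,W_0)$ and $h\in\Hom_k(W_1,W_1)$.

Put $O=k[z]_{(z)}$ and $\lambda_1(z)=\lambda_1+z\delta$. Suppose that $i\ge1$ and that a lift $\lambda_i(z)$ of $\lambda_i$ to $O$ has been defined. The associated map $\mu_i(z)$ is surjective modulo $z$. So its kernel is a free direct summand of rank $\beta$ that reduces to $\Ker\mu_i$. We choose a lift $\lambda_{i+1}(z)$ of $\lambda_{i+1}$ with this kernel as its image. The same construction for $T^\ast$ defines lifts $\lambda_i(z)$ for $i\le0$. Then $\mu_i(z)\lambda_{i+1}(z)=0$ for all $i\in\mathbb Z$.

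For all but countably many $c\in k$, all these maps are defined at $z=c$. They and the corresponding maps for the dual sequence have maximal rank there, because they do at $z=0$. For such $c$, lifting the entries of the $\lambda_i(c)$ to $\m$ gives a good complex with good dual. Hence
$$
S_c=\bigl(W_0,\,(V\otimes W_0)/\Img(\lambda_1+c\delta)\bigr)
$$
belongs to $\A$.

Suppose that $\A$ has only countably many simple objects up to isomorphism. Then one of them, say $S'$, embeds in $S_c$ for infinitely many $c$. Let $\lambda':W_1'\to V\otimes W_0'$ be the injective map presenting $S'$, with $\dim W_1'=\dim W_0'$. The linear equation
$$
(1\otimes g)\lambda'=(\lambda_1+z\delta)h,\qquad g:W_0'\to W_0,\quad h:W_1'\to W_1,
$$
has a nonzero solution for infinitely many values of $z$. So it has a polynomial solution $(g(z),h(z))$ that is nonzero at $z=0$. As $\lambda_1$ is injective, $g(0)\ne0$. Thus $g(0)$ defines a nonzero morphism $S'\to S$, which is an isomorphism. It follows that $g(0)$ and $h(0)$ are bijective, and we may assume that both are identity maps and that $\lambda'=\lambda_1$. Comparing the coefficients of $z$ now shows that $\delta$ has the excluded form. This is a contradiction.
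\end{proof}

Finally, we record what holds over every ring. It is a direct consequence of the main step in \cite{CPST} and of the argument of Gentle and Todorov on extensions of homologically finite subcategories, in the triangulated form given by Chen \cite{Chen}. It shows that the remaining difficulty in Conjecture \ref{conj} lies in the use of infinitely many shifts of the generator. As usual, $\add X$ denotes the class of direct summands of finite direct sums of copies of $X$.

\begin{prop}
Let $R$ be neither Gorenstein nor G-regular, and let $X\in\G(R)$ and $n\ge1$. Then some totally reflexive module is not a direct summand of any module that has a filtration of length $n$ with factors in $\add X$.
\end{prop}

\begin{proof}
Let $\X_n$ be the class of modules having such a filtration. We claim that every $Y\in\Db(R)$ has an $\X_n$-precover, that is, a morphism from an object of $\X_n$ through which all such morphisms factor. This is clear for $n=1$, since $\Hom_{\Db(R)}(X,Y)$ is a finitely generated $R$-module.

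For $n>1$, take an $\X_{n-1}$-precover $A\to Y$ with cone $Y'$, and an $\X_1$-precover $B\to Y'$. The homotopy pullback $C$ of $Y\to Y'\leftarrow B$ is an extension of $B$ by $A$, so it lies in $\X_n$. Let $0\to A'\to C'\to B'\to0$ be exact with $A'\in\X_{n-1}$ and $B'\in\X_1$, and let $f:C'\to Y$ be a morphism. The composite $C'\to Y\to Y'$ vanishes on $A'$. So it factors through $B'$, and hence through $B$. Therefore $f$ factors through $C$, which proves the claim.

If the proposition were false, an $\X_n$-precover of $k$ would be a $\G(R)$-precover. By \cite{CPST}, the residue field has such a precover only if $R$ is Gorenstein or G-regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avramov}
{\sc Avramov, L. L.}
Infinite free resolutions.
{\it Six lectures on commutative algebra}, 1--118, Progr. Math., 166, Birkh\"auser, Basel, 1998.

\bibitem{AGP}
{\sc Avramov, L. L.}; {\sc Gasharov, V. N.}; {\sc Peeva, I. V.}
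Complete intersection dimension.
{\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 86} (1997), 67--114.

\bibitem{BJO}
{\sc Bergh, P. A.}; {\sc Jorgensen, D. A.}; {\sc Oppermann, S.}
The Gorenstein defect category.
{\it Q. J. Math.} {\bf 66} (2015), 459--471.

\bibitem{CGT}
{\sc Celikbas, O.}; {\sc Gheibi, M.}; {\sc Takahashi, R.}
Brauer-Thrall for totally reflexive modules over local rings of higher dimension.
{\it Algebr. Represent. Theory} {\bf 17} (2014), 997--1008.

\bibitem{Chen}
{\sc Chen, X.-W.}
Extensions of covariantly finite subcategories.
{\it Arch. Math. (Basel)} {\bf 93} (2009), 29--35.

\bibitem{Christensen}
{\sc Christensen, L. W.}
Gorenstein dimensions.
Lecture Notes in Mathematics, 1747, Springer-Verlag, Berlin, 2000.

\bibitem{CJRSW}
{\sc Christensen, L. W.}; {\sc Jorgensen, D. A.}; {\sc Rahmati, H.}; {\sc Striuli, J.}; {\sc Wiegand, R.}
Brauer-Thrall for totally reflexive modules.
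{\it J. Algebra} {\bf 350} (2012), 340--373.

\bibitem{CPST}
{\sc Christensen, L. W.}; {\sc Piepmeyer, G.}; {\sc Striuli, J.}; {\sc Takahashi, R.}
Finite Gorenstein representation type implies simple singularity.
{\it Adv. Math.} {\bf 218} (2008), 1012--1026.

\bibitem{CV}
{\sc Christensen, L. W.}; {\sc Veliche, O.}
Acyclicity over local rings with radical cube zero.
{\it Illinois J. Math.} {\bf 51} (2007), 1439--1454.

\bibitem{DT}
{\sc Dao, H.}; {\sc Takahashi, R.}
The dimension of a subcategory of modules.
{\it Forum Math. Sigma} {\bf 3} (2015), e19.

\bibitem{Gulliksen}
{\sc Gulliksen, T. H.}
A change of ring theorem with applications to Poincar\'e series and intersection multiplicity.
{\it Math. Scand.} {\bf 34} (1974), 167--183.

\bibitem{Halperin}
{\sc Halperin, S.}
The nonvanishing of the deviations of a local ring.
{\it Comment. Math. Helv.} {\bf 62} (1987), 646--653.

\bibitem{King}
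{\sc King, A. D.}
Moduli of representations of finite-dimensional algebras.
{\it Quart. J. Math. Oxford Ser. (2)} {\bf 45} (1994), 515--530.

\bibitem{Levin}
{\sc Levin, G.}
Large homomorphisms of local rings.
{\it Math. Scand.} {\bf 46} (1980), 209--215.

\bibitem{OS}
{\sc Oppermann, S.}; {\sc \v{S}\v{t}ov\'{\i}\v{c}ek, J.}
Generating the bounded derived category and perfect ghosts.
{\it Bull. Lond. Math. Soc.} {\bf 44} (2012), 285--298.

\bibitem{RZ}
{\sc Ringel, C. M.}; {\sc Zhang, P.}
Gorenstein-projective modules over short local algebras.
{\it J. Lond. Math. Soc. (2)} {\bf 106} (2022), 528--589.

\bibitem{Rouquier}
{\sc Rouquier, R.}
Dimensions of triangulated categories.
{\it J. K-Theory} {\bf 1} (2008), 193--256.

\bibitem{Takahashi}
{\sc Takahashi, R.}
On the number of indecomposable totally reflexive modules.
{\it Bull. Lond. Math. Soc.} {\bf 39} (2007), 487--492.

\bibitem{Takahashi2}
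{\sc Takahashi, R.}
On G-regular local rings.
{\it Comm. Algebra} {\bf 36} (2008), 4472--4491.

\bibitem{Yoshino}
{\sc Yoshino, Y.}
Modules of G-dimension zero over local rings with the cube of maximal ideal being zero.
{\it Commutative algebra, singularities and computer algebra (Sinaia, 2002)}, 255--273, Kluwer Acad. Publ., Dordrecht, 2003.

\end{thebibliography}
\end{document}
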